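\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Transparency and radiation pressure for discrete asymmetric solitons\\ without a Peierls-Nabarro potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat analytically the scattering of phonons off the kink in two lattice $\phi^6$ models that have no Peierls-Nabarro potential. Simulations had suggested that coarse lattices reflect all phonons and that the kink always moves into the vacuum with the larger mass. We show that reflection is total at all frequencies only for lattice spacings $\sqrt2\le h\le2\sqrt2$. At suitable positions and frequencies the kink even becomes perfectly transparent as $h\to\infty$. From the full non-linear field equations we prove that a kink hit by a weak wave train obeys Newton's equation, on a time scale on which it can cross any prescribed number of cells. An exact sum rule fixes the work done per cell. It implies that totally reflected waves, on average, always drive the kink into the heavier vacuum, and thus pull it towards the source when they come from that side. For $h<\sqrt2$ we also find a frequency window in which the kink is driven the opposite way.
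\end{abstract}

\maketitle

\section{Introduction}

Scalar field theories in one space dimension with degenerate vacua possess kinks that interpolate between these vacua. On a lattice a kink is usually pinned by the Peierls-Nabarro potential (PNP). The pinning disappears when the potential energy is built from the square of a discretized first order equation \cite{Speight,Dmitriev}. An arbitrarily weak phonon wave may then set the kink in motion. The lattice does not conserve momentum, however, so the usual momentum balance fixes neither the size nor the sign of the force.

The $\phi^6$ model is of special interest because its kink separates vacua with different masses. Saadatmand, Moradi Marjaneh, Askari and Weigel \cite{SMAW} simulated phonon-kink scattering for two PNP free discretizations, one of them due to Rakhmatullina, Kevrekidis and Dmitriev \cite{RKD}. They concluded that phonons are always fully reflected when the spacing $h$ is large. They also observed that the kink moves into the heavier vacuum for either direction of incidence.

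Our goal is to replace these observations by exact statements for both discretizations. We determine for all $h$ when transmission occurs, and find that the first conclusion fails for every $h>2\sqrt2$. We derive the equation of motion of the kink from the non-linear lattice equations, with control of the error. Finally we obtain a sum rule for the force. It proves the second observation, averaged over a cell, whenever the wave cannot propagate beyond the kink. Near the top of the band for $h<\sqrt2$ the observation fails.

Some related work should be mentioned. In the continuum, negative radiation pressure on kinks was analyzed in Ref.~\cite{FLR}, and the one-directional motion of the $\phi^6$ kink was explained in Ref.~\cite{Rom}. Recent simulations of a PNP free $\phi^4$ chain \cite{SPAM} also show negative pressure, and that study points out that the coarse lattice is a left-handed medium. The reversal of light pressure in such media goes back to Veselago \cite{Ves}. We use standard scattering theory for Jacobi operators \cite{Teschl} and the modulation method for kinks \cite{Stuart}. The expression of a force through the derivative of a scattering matrix, and its link to the Friedel sum rule, are known for electronic conductors \cite{Thomas}. Our sum rule is a classical relative of the work per cycle of an adiabatic quantum motor \cite{Motor}.

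In Sec.~\ref{sec:model} we define the model and its scattering states. Section~\ref{sec:res} contains the results and Sec.~\ref{sec:concl} our conclusions. The longer proofs are given in three appendices.

\section{The model}\label{sec:model}

We work on the infinite chain, in the dimensionless variables of Ref.~\cite{SMAW}. The Hamiltonian is $\frac h2\sum_n(\dot\phi_n^2+u_n^2)$, where $hu_n=P(\phi_{n-1},\phi_n)$ and
\begin{equation}
P(x,y)=y-x-g(x+y)\,[1-Q(x,y)]\,,\qquad Q=c(x^2+y^2)+(1-2c)xy\,,\qquad g=\frac{h}{\sqrt8}\,.
\end{equation}
The prescription of Ref.~\cite{RKD} has $c=\frac13$ and the one introduced in Ref.~\cite{SMAW} has $c=\frac12$. We treat both and set $\kappa=4c-1$. The field equation is
\begin{equation}
\ddot\phi=-\nabla E(\phi)\,,\qquad E=\frac12\sum_nu_n^2\,.\label{eq:field}
\end{equation}
Brackets and norms refer to $\ell^2(\mathbb Z)$.

In Appendix~\ref{app:static} we construct, for every $h>0$, an analytic family of kinks $K(X)$, $X\in\mathbb R$, with
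\begin{equation}
u_n=0\,,\qquad K_n(X+1)=K_{n-1}(X)\,,\qquad \|z\|^2=M={\rm const}>0\,,\quad z=K'(X)\,.
\end{equation}
They approach $0$ on the left (side 1) and $1$ on the right (side 2) exponentially fast, and their $X$-derivatives decay exponentially. Every value $K_0\in(0,1)$ occurs.

Small fluctuations obey $\ddot\epsilon=-L\epsilon$. Here $L=L_X=D^TD$ and $h(D\psi)_n=P_x\psi_{n-1}+P_y\psi_n$, with the partial derivatives taken at $(K_{n-1},K_n)$. Thus
\begin{equation}
(L\psi)_n=a_n\psi_{n-1}+d_n\psi_n+a_{n+1}\psi_{n+1}\,,\qquad h^2a_n=P_xP_y\,.
\end{equation}
Its kernel is spanned by $z$, see Appendix~\ref{app:static}. The dispersion relations on the two sides are
\begin{equation}
\omega_k^2(\theta)=\frac4{h^2}\sin^2\frac\theta2+\mu_k^2\cos^2\frac\theta2\,,\qquad \mu_1^2=\frac12\,,\quad\mu_2^2=2\,,\label{eq:disp}
\end{equation}
so band $k$ lies between $\mu_k$ and $2/h$. At $h=\sqrt2$ and $h=2\sqrt2$ one band is flat and nothing can be transmitted. We exclude these two values from the derivations below.

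We call side $k$ open if $\omega$ is interior to band $k$. We then fix $\theta_k\in(-\pi,\pi)$ by $\omega_k(\theta_k)=\omega$ and $v_k={\rm d}\omega_k/{\rm d}\theta>0$, and write $q_k=|\theta_k|/h$. If $\omega$ lies outside band $k$ we take $\im\theta_k>0$. In either case there is a Jost solution $\eta^{(k)}_n\sim e^{\ii\theta_k|n|}$ far out on side $k$ \cite{Teschl}. By the exponential decay it is analytic in $X$ and $\theta_k$.

The couplings $h^2a_n(X)=h^2a_0(X-n)$ are analytic and have the non-zero limits $g^2-1$ and $4g^2-1$. Hence each cell contains only finitely many positions $X$ at which some $a_n$ vanishes. We call these positions {\it cuts}.

Let $1_1$ and $1_2$ be the indicator functions of $n<0$ and $n\ge0$. The state incident from an open side $j$ is the solution of $L\psi=\omega^2\psi$ of the form
\begin{equation}
\psi^j_n=1_j\,e^{-\ii\theta_j|n|}+\sum_{k\ {\rm open}}1_k\,s_k(X)\,e^{\ii\theta_k|n|}+\psi^{\rm loc}_n(X)\,,\label{eq:state}
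\end{equation}
where $\psi^{\rm loc}$ decays exponentially. Matching the Jost solutions across a large finite interval gives a square linear system. Its determinant $\Delta(X,\omega)$ is analytic in $X$ and jointly continuous.

The current $-2\,\im(a_{n+1}\bar\psi_n\psi_{n+1})$ is independent of $n$, and a unit outgoing wave carries the outward current $2\omega v_k$. A solution without incoming wave therefore has no propagating part. So $\Delta=0$ exactly when $\omega^2$ is an eigenvalue of $L_X$. Moreover, an eigenvector whose frequency lies in a band, edges included, vanishes on a half-line. This is possible only at a cut.

We call $\omega$ {\it regular} if it lies in a band, is not a band edge, and is not an eigenfrequency at a cut. This removes at most countably many points from the bands. Regular frequencies form an open set, on which $\psi^j$ is unique, analytic in $X$ and jointly continuous.

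\section{Analytical Results}\label{sec:res}

We start with the energy transmission coefficient $T=v_k|s_k|^2/v_j=1-|s_j|^2$, where $k\ne j$. It vanishes if side $k$ is not open or $X$ is a cut. Otherwise the Jost solutions extend to the whole chain, and we set
\[
m_1=a_0\,\eta^{(1)}_{-1}/\eta^{(1)}_0\,,\qquad m_2=a_1\,\eta^{(2)}_1/\eta^{(2)}_0\,.
\]
Current conservation gives $|\eta_0^{(k)}|^2\,\im m_k=-\omega v_k<0$. The equation at site $0$ reads $(d_0-\omega^2+m_1+m_2)\psi_0^j=2\ii\,\bar\eta_0^{(j)}\im m_j$. Hence
\begin{equation}
T=\frac{4\,\im m_1\,\im m_2}{|d_0-\omega^2+m_1+m_2|^2}>0\,.\label{eq:T}
\end{equation}
Comparing the two bands now gives the first result.

\medskip
{\it The coefficient $T(X,\omega)$ is the same for both directions of incidence. Away from cuts it is positive precisely for}
\begin{equation}
\sqrt2<\omega<\frac2h\quad(h<\sqrt2)\qquad\mbox{\it and}\qquad\frac2h<\omega<\frac1{\sqrt2}\quad(h>2\sqrt2)\,.
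\end{equation}
{\it Thus all phonons are totally reflected, at all kink positions, if and only if $\sqrt2\le h\le2\sqrt2$.}
\medskip

The transmission on coarse lattices can be large. For $c=\frac12$ and $h=4\sqrt2$ we have $P(0,1)=0$, so the family contains the step with $K_{n\le0}=0$ and $K_{n\ge1}=1$. The matrix $h^2L$ then has diagonal $(\dots,10,10,5,13,34,34,\dots)$ and off-diagonal $(\dots,3,3,-4,15,15,\dots)$. Put $\lambda=h^2\omega^2=10+6\cos\theta_1=34+30\cos\theta_2$, with $\sin\theta_k<0$. Then $h^2m_1=3e^{\ii\theta_1}$ and $h^2m_2=-16/(13-\lambda+15e^{\ii\theta_2})$, and Eq.~(\ref{eq:T}) becomes
\begin{equation}
T=\frac{16\,\Sigma}{97\lambda^2-640\lambda+1024+8\Sigma}\,,\qquad \Sigma=(\lambda-4)\sqrt{(16-\lambda)(64-\lambda)}\,,\qquad4<\lambda<16\,.
\end{equation}
At $\omega=\frac38$ this equals $16\sqrt{2737}/(433+8\sqrt{2737})\approx0.983$. In Appendix~\ref{app:large} we compute the limit of large spacing and prove the following.

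\medskip
{\it For both prescriptions and each sufficiently small fixed $\omega>0$, there is a value $K_0\in(0,1)$ for which $T=1-O(h^{-2})$ as $h\to\infty$.}
\medskip

We turn to the motion of the kink. For regular $\omega$ we define the function of period one
\begin{equation}
F_j(X)=-\frac{\langle\psi^j,L'\psi^j\rangle}{2\omega v_j}=\sum_{k\ {\rm open}}\frac{v_k}{v_j}\,\im(\bar s_ks_k')\,,\label{eq:F}
\end{equation}
where primes denote $\partial_X$. To obtain the second form (compare Ref.~\cite{Thomas}), multiply $(L-\omega^2)\psi'=-L'\psi$ by $\bar\psi$ and sum by parts. Only the boundary terms $-2\ii\omega v_k\bar s_ks_k'$ survive.

Let $\alpha$ be a smooth envelope with compact support in $(0,\infty)$. The incoming wave train of amplitude $A$ is
\begin{equation}
\epsilon^{\rm in}_n(t)=A\,\re\!\left[1_j\,\alpha\!\left(At+A|n|/v_j\right)e^{-\ii\theta_j|n|-\ii\omega t}\right].
\end{equation}
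We solve Eq.~(\ref{eq:field}) with $\phi(0)=K(X_0)+\epsilon^{\rm in}(0)$ and $\dot\phi(0)=\dot\epsilon^{\rm in}(0)$. We assume that $\omega$ is regular and that the second harmonic is not resonant:
\begin{itemize}
\item[(i)] $4\omega^2$ is not an eigenvalue of $L_{X_0}$;
\item[(ii)] $\omega_2(2\theta_2)\ne2\omega$ if side 2 is open.
\end{itemize}
Since $4\omega_2^2(\theta)-\omega_2^2(2\theta)=6+(16/h^2-8)\sin^4(\theta/2)$, condition (ii) excludes one frequency when $h>2\sqrt2$ and none otherwise. For $h<\sqrt2$ there are no cuts and $L<4/h^2$, see Appendix~\ref{app:static}. In that case all assumptions hold at every band frequency other than the edges. In Appendix~\ref{app:nl} we prove the second result.

\medskip
{\it Fix any $\tau_*>0$. For small $A$ the solution exists for $0\le t\le\tau_*/A$ and has the form $\phi_n=K_n(X(t))+O(A)$, uniformly in $n$. As $A\to0$, both $X(t)-Y(At)$ and $\dot X(t)/A-Y'(At)$ tend to zero uniformly, where}
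\begin{equation}
MY''(\tau)=\tfrac12\,\omega v_j\,|\alpha(\tau)|^2F_j(Y)\,,\qquad Y(0)=X_0\,,\quad Y'(0)=0\,.\label{eq:Newton}
\end{equation}
{\it Once the train has passed, the ratio of transmitted to incident energy tends to}
\begin{equation}
\int|\alpha|^2\,T(Y(\tau),\omega)\,{\rm d}\tau\Big/\!\int|\alpha|^2\,{\rm d}\tau\,.\label{eq:Et}
\end{equation}

For a weak envelope $Y$ stays near $X_0$ while the train passes. The large transmission found above therefore also occurs in the non-linear dynamics, if necessary after an arbitrarily small change of $\omega$.

The incident power is $\mathcal P=\frac h2\omega^2A^2|\alpha|^2v_j$ and the kink has kinetic energy $\frac h2M\dot X^2$. So Eq.~(\ref{eq:Newton}) says that $hM\ddot X=(\mathcal P/\omega)F_j(X)$. At constant power the kink gains the energy $(\mathcal P/\omega)\bar F_j$ for each cell that it moves to the right, where $\bar F_j=\int_0^1F_j\,{\rm d}X$.

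For total reflection, $\bar F_j$ is the change of the reflection phase over one cell. Translation symmetry fixes this change only modulo $2\pi$, which leaves even its sign open. We remove the ambiguity with a trace identity. Let $N_k(\omega)$ be the fraction of the Brillouin zone in which $\omega_k(\theta)<\omega$. Let $\chi$ be a polynomial with primitive $\Pi$. The operator $L'$ is of trace class and $L_{X=1}$ is the translate of $L_{X=0}$, so
\[
\int_0^1{\rm Tr}\,[\chi(L)L']\,{\rm d}X=\sum_n\left[\Pi(L_0)_{n-1,n-1}-\Pi(L_0)_{nn}\right]
=\int_{-\pi}^\pi\left[\Pi(\omega_1^2)-\Pi(\omega_2^2)\right]\frac{{\rm d}\theta}{2\pi}
=-\int\chi\,(N_1-N_2)\,{\rm d}\omega^2\,.
\]
By uniform approximation the identity holds for all continuous $\chi$. Now let $\chi$ be supported on regular frequencies. Away from cuts, Stone's formula gives the usual eigenfunction expansion
\[
\chi(L)_{nl}=\sum_{j\ {\rm open}}\int\chi(\omega^2)\,\psi^j_n\bar\psi^j_l\,\frac{{\rm d}\omega}{2\pi v_j}\,.
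\]
The trace therefore equals $-\frac1{2\pi}\int\chi\sum_jF_j\,{\rm d}\omega^2$. The finitely many cuts do not affect the $X$-integral, and $F_j$ is jointly continuous. This proves the third result.

\medskip
{\it At every regular frequency and for both prescriptions,}
\begin{equation}
\sum_{j\ {\rm open}}\bar F_j=2\pi\,[N_1(\omega)-N_2(\omega)]>0\,.\label{eq:sum}
\end{equation}
The inequality holds because $\omega_1(\theta)<\omega_2(\theta)$ for $|\theta|<\pi$. Explicitly, Eq.~(\ref{eq:disp}) gives
\begin{center}
\begin{tabular}{c|c|c|c}
spacing & frequency & open sides & $\sum_j\bar F_j$\\ \hline
$h<2\sqrt2$ & $1/\sqrt2<\omega<\min(\sqrt2,2/h)$ & left & $2hq_1$\\
$h>\sqrt2$ & $\max(1/\sqrt2,2/h)<\omega<\sqrt2$ & right & $2hq_2$\\
$h<\sqrt2$ & $\sqrt2<\omega<2/h$ & both & $2h(q_1-q_2)$\\
$h>2\sqrt2$ & $2/h<\omega<1/\sqrt2$ & both & $2h(q_2-q_1)$
\end{tabular}
\end{center}
In the first two rows the mean force is exactly $2q_j\mathcal P/\omega$ and points into the heavier vacuum, however strongly the lattice deforms the kink. In the second row a totally reflected wave thus pulls the kink towards its source. The third row sets in with a square root drop at $\omega=\sqrt2$. For $h=1$ this is near the middle of the band, where the velocity in Ref.~\cite{SMAW} drops.

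When both sides are open, one of the two forces can be negative. Let $h<\sqrt2$ and $\theta_k=\pi-\vartheta_k$ with small $\vartheta_k$. The relation $(1-g^2)\sin^2(\vartheta_1/2)=(1-4g^2)\sin^2(\vartheta_2/2)$ makes $\vartheta_2$ analytic in $\vartheta_1$ and keeps $v_2/v_1$ bounded. Appendix~\ref{app:static} shows that $L\psi=(4/h^2)\psi$ has no non-zero bounded solution. Hence $\Delta\ne0$ at $\vartheta_1=0$ for all $X$.

At that point the incoming and outgoing Jost solutions coincide. For $j=1$ it follows that $s_1=-1+O(\vartheta_1)$ and $s_2=O(\vartheta_1)$, with $X$-derivatives of order $\vartheta_1$. Equation~(\ref{eq:F}) gives $F_1=-\im s_1'+O(\vartheta_1^2)$. Using $s_1(X+1)=e^{2\ii\theta_1}s_1(X)$ and then Eq.~(\ref{eq:sum}), we find
\begin{equation}
\bar F_1=-2\vartheta_1+O(\vartheta_1^2)\,,\qquad\bar F_2=2\vartheta_2+O(\vartheta_1^2)\,.
\end{equation}
{\it For every $h<\sqrt2$, phonons near the top of the band attract the kink on average, from either side. In particular, those from the left drive it into the lighter vacuum.}
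\medskip

These mean forces produce actual transport. Suppose $\bar F_j>0$, so that a primitive $U$ of $F_j$ tends to $+\infty$. Let $X_0$ be the last point at which $U$ takes a given non-critical value. For constant $|\alpha|>0$, energy conservation in Eq.~(\ref{eq:Newton}) shows that a kink released at or near $X_0$ moves to the right forever. By continuous dependence, a long and nearly flat envelope carries it across any prescribed number of cells. The case $\bar F_j<0$ is symmetric.

\section{Conclusions}\label{sec:concl}

The discrete $\phi^6$ kink is a perfect mirror only for $\sqrt2\le h\le2\sqrt2$. On coarser lattices the two inverted bands overlap, and the kink can be almost perfectly transparent. Under a weak wave train it obeys Newton's equation with a periodic force. The sum of the cell averages of the forces depends only on the two vacuum dispersion relations, and hence not on the prescription. Its positivity accounts for the preferred direction seen in Ref.~\cite{SMAW}, although left incidence near the top of the band reverses that direction for $h<\sqrt2$.

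The dynamical statements concern the limit $A\to0$ and times of order $1/A$. We have not treated longer times, on which the moving kink may lose energy by radiation. When both sides are open, the individual forces follow from Eq.~(\ref{eq:F}), but we have a closed form only for their sum. It would be interesting to apply the same methods to the $\phi^4$ chain of Ref.~\cite{SPAM}.

\appendix

\section{Static Solutions}\label{app:static}

For $x+y>0$ let
\[
G(x,y)=\frac{P(x,y)}{x+y}=\frac{y-x}{y+x}-g(1-Q)\,.
\]
Its radial derivative is positive. Therefore $\Gamma=\{G=0,\ |x|<y\}$ is an open analytic arc from $(0,0)$ to $(1,1)$, with one point on each ray with $0<\frac{y-x}{y+x}<g$. It lies in $Q<1$, and $G<0$ on the open segments joining it to the origin. Put $x_*=\inf_\Gamma x\le0$ and $y_*=\sup_\Gamma y\ge1$.

{\it Backward map.} For $0<y<y_*$ those segments provide an $x\in(-y,y)$ with $P(x,y)<0$, whereas $P(-y,y)>0$. The cubic $P(\cdot,y)$ has a positive leading coefficient. It thus has three simple roots, and the middle one, $f_-(y)$, lies in $(-y,y)$. Since $P$ is odd and the roots are also simple at $y=0$, the map $f_-$ is analytic on $(-y_*,y_*)$. All its orbits tend to $0$, where its derivative is $(1-g)/(1+g)$.

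{\it Forward map.} For $x_*<x\le y_*$ let $f_+(x)$ be the largest root of $P(x,\cdot)$. If $x\le0$, then $G(x,\cdot)$ is strictly convex. If $x>0$, it has a positive derivative for $y\ge-\sigma x$, where $\sigma=(1-2c)/(2c)$ and $y=-\sigma x$ minimizes $Q(x,\cdot)$.

For $x<1$ the vertical line through $x$ meets one of the segments. The root is then simple and $(x,f_+(x))\in\Gamma$, so $|x|<f_+(x)\le y_*$. Next, $f_+(1)=1$. For $x>1$ choose $(x_0,x)\in\Gamma$. Then $G(x,y)$ is negative at $y=\max(x_0,-\sigma x)$ and positive at $y=x$. So the root is again simple, and $x_*<f_+(x)<x$.

Consequently $f_+$ maps $[b,y_*]$ into itself for all $b>x_*$ close to $x_*$. Its only fixed point is $1$, where its derivative is $(1-2g)/(1+2g)$. It has no two-cycle, because $P(x,y)-P(y,x)=2(y-x)$. By Coppel's theorem \cite{Coppel}, every orbit of a continuous self-map of a compact interval without two-cycles converges. Hence all orbits tend to $1$.

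{\it The family.} Each $(x,y)\in\Gamma$ defines a kink by $K_{-n}=f_-^n(x)$ and $K_{n+1}=f_+^n(y)$, $n\ge0$. Both fixed points attract geometrically, also in a complex neighborhood. We thus obtain an analytic curve of kinks with exponential tails. Parametrize it by $\ell^2$ arc length as $\gamma(s)$.

For $0<y<1$ the points $(f_-(y),y)$ and $(y,f_+(y))$ of $\Gamma$ give kinks related by the lattice shift $S$, which is an isometry. So $S\gamma(s)=\gamma(\ell\pm s)$ on an interval, and by analyticity wherever both sides are defined. No kink is shift invariant, which rules out both the minus sign (take $s=\ell/2$) and $\ell=0$. The relation therefore extends $\gamma$ to $\mathbb R$, and we set $K(X)=\gamma(\ell X)$.

The bonds to the left of $(x,y)$ have $P_x\ne0$, those to the right have $P_y\ne0$, and $\nabla P\ne0$ on $\Gamma$. Hence $\ker L=\ker D$ is one-dimensional. Zero is an isolated eigenvalue, since the essential spectrum consists of the two bands.

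{\it The case $h<\sqrt2$.} Here $g<\frac12$. We have
\[
P_y=1-g+g\left[3cy^2+(1-c)(x^2+2xy)\right],\qquad -P_x=1+g-g\left[3cx^2+(1-c)(y^2+2xy)\right].
\]
On $[0,1]^2$ this gives $0<P_y<2$ and $0<-P_x<\frac32$. On $\Gamma$ we have $x<y<3x$. Also $y<1$ there, because $P(x,1)>0$ for $0\le x<1$. All bonds thus lie on $\Gamma\subset(0,1)^2$, and there are no cuts.

The Cauchy-Schwarz inequality gives
\[
h^2|(D\psi)_n|^2\le(P_y-P_x)\left(P_y|\psi_n|^2-P_x|\psi_{n-1}|^2\right),\qquad P_y-P_x=2+g\kappa(y^2-x^2)\,.
\]
Summing over $n$, we obtain $h^2\langle\psi,L\psi\rangle\le\sum_n(4-gV_n)|\psi_n|^2$. With $(x,y,w)=(K_{n-1},K_n,K_{n+1})$,
\begin{align*}
V_n={}&(y-x)\left[2(1-c)(3y+x)-\kappa(x+y)P_y(x,y)\right]\\
&+(w-y)\left[2(1-c)(3y+w)+\kappa(y+w)P_x(y,w)\right].
\end{align*}
Both brackets are positive, since $\kappa\le1\le2(1-c)$ and $x<y<w<3y$. Hence $L<4/h^2$.

Finally, let $\psi$ be a real bounded solution of $L\psi=(4/h^2)\psi$ and put $\chi_n=\max(1-|n|/N,0)$. Then
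\[
\frac g{h^2}\sum_nV_n\chi_n^2\psi_n^2\le\langle\chi\psi,(4/h^2-L)\chi\psi\rangle=\sum_na_n\psi_{n-1}\psi_n(\chi_n-\chi_{n-1})^2=O(1/N)\,,
\]
so $\psi=0$.

\section{Large Lattice Spacing}\label{app:large}

Put $\delta=1/g$. The function $P/h=[\delta(y-x)-(x+y)(1-Q)]/\sqrt8$ is smooth at $\delta=0$. There $f_-(x)=-x$ for $|x|<1$. Likewise $f_+(x)=\hat x$ for $0<x<c^{-1/2}$, where $\hat x$ is the positive root of $Q(x,\hat x)=1$. These roots are simple and both maps are involutions.

Fix $K_0=y\in(0,1)$. On $[y,1]$ we have $f_+^2(x)=x+e(x)$, where $e$ and its derivatives are $O(\delta)$. The function $e$ vanishes only at the attracting point $1$. For small $\delta$ the values $x_l=K_{2l}$ therefore increase to $1$, and $\sum_l|e(x_l)|\le1$.

The ratios $r_n=a_{n+1}\eta^{(2)}_{n+1}/\eta^{(2)}_n$ obey $r_n=-a_{n+1}^2/(d_{n+1}-\omega^2+r_{n+1})$. Thus $r_{2l}=\mathcal T_{x_l}(r_{2l+2})$, where $\mathcal T_x$ is a real M\"obius map that depends smoothly on $x$ and $\delta$. It is an isometry of the hyperbolic metric of the lower half-plane.

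At $\delta=0$ it is the period map of a chain with couplings $w_ew_o$ and alternating diagonal entries $2w_e^2$, $2w_o^2$, where
\[
\sqrt8\,w_e=(x+\hat x)\,Q_x(x,\hat x)\,,\qquad\sqrt8\,w_o=(x+\hat x)\,Q_y(x,\hat x)\,.
\]
Let $0<\omega^2<2\min(w_e^2,w_o^2)$ on $[y,1]$. Then $\mathcal T_x$ is elliptic, with the fixed point $\omega^2/2-w_e^2-\ii\omega Z_2/2$, where
\begin{equation}
Z_2^2=(2w_e^2+2w_o^2-\omega^2)\,\frac{2w_e^2-\omega^2}{2w_o^2-\omega^2}\,.
\end{equation}
For small $\delta$ the fixed point $p(x)$ and its multiplier $\varpi(x)\ne1$ remain smooth. Set $\tilde p=p+e\,\varpi\,\partial_xp/(1-\varpi)$. Taylor expansion gives
\[
\mathcal T_x\big(\tilde p(x+e(x))\big)=\tilde p(x)+O(\delta|e(x)|)\,.
\]
The isometries do not amplify these errors, whose sum is $O(\delta)$. Both $r_{2l}$ and $\tilde p(x_l)$ tend to $p(1)$. Hence $m_2=r_0=p(y)+O(\delta)$.

On the left the same argument applies to $f_-^2$ on $[0,y]$, with $w_e$ and $w_o$ both replaced by $w_0=(1-\kappa x^2)/\sqrt8$. It gives $Z_1^2=4w_0^2-\omega^2$. Since $d_0=w_0^2+w_e^2+O(\delta)$ at $x=y$, the real parts in the denominator of Eq.~(\ref{eq:T}) cancel up to $O(\delta)$. Therefore
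\begin{equation}
\sqrt{1-T}=\frac{|Z_1-Z_2|}{Z_1+Z_2}\bigg|_{x=y}+O(1/h)\,.
\end{equation}
At $\omega=0$ the pair $(2Z_1^2,2Z_2^2)$ tends to $((1-\kappa)^2,4)$ as $y\to1$. As $y\to0$ it tends to $(1,\frac58)$ for $c=\frac13$ and to $(1,0)$ for $c=\frac12$. Thus $Z_1-Z_2$ changes sign on a fixed compact subinterval of $(0,1)$ for all small $\omega$. At a zero we have $1-T=O(h^{-2})$.

\section{Non-linear Dynamics}\label{app:nl}

{\it Modulation.} Write $\phi=K(X)+\epsilon$ with $\langle z,\epsilon\rangle=0$. The implicit function theorem determines $X(t)$ as long as $\sup_n|\epsilon_n|$ is small. The train starts at a distance of order $1/A$, so $X(0)-X_0$ and $\dot X(0)$ are exponentially small. The field equation becomes
\begin{equation}
\ddot\epsilon+L\epsilon+B(\epsilon,\epsilon)+R=-\ddot Xz-\dot X^2z'\,.\label{eq:eps}
\end{equation}
Here $B$ is a symmetric bilinear nearest neighbor term with $\langle z,B(\epsilon,\epsilon)\rangle=\frac12\langle\epsilon,L'\epsilon\rangle$, and $R$ contains the terms of degree three to five. Projecting on $z$ and using $\langle z,z'\rangle=0$ gives
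\begin{equation}
(M-\langle z',\epsilon\rangle)\ddot X=-\tfrac12\langle\epsilon,L'\epsilon\rangle+2\dot X\langle z',\dot\epsilon\rangle+\dot X^2\langle z'',\epsilon\rangle-\langle z,R\rangle\,.\label{eq:mod}
\end{equation}

{\it Approximate wave.} Put $\tau=At$ and $X(t)=Y_A(\tau)$. Let $\beta_k(\tau)=\alpha(\tau)s_k(Y_A(\tau))$, extended by zero to $\tau<0$. Define $\xi=\re(e^{-\ii\omega t}\Psi)$ with
\[
\Psi_n=1_j\,\alpha\!\left(\tau+\tfrac{A|n|}{v_j}\right)e^{-\ii\theta_j|n|}+\sum_{k\ {\rm open}}1_k\,\beta_k\!\left(\tau-\tfrac{A|n|}{v_k}\right)e^{\ii\theta_k|n|}+\alpha(\tau)\,\psi^{\rm loc}_n(Y_A)\,.
\]
The term $B$ vanishes in the vacuum $0$, because $E$ is even. In the vacuum $1$ the plane waves contribute to $B(\xi,\xi)$, at leading order, a finite sum $\re\sum b\,e^{\ii(l\theta_2n-m\omega t)}$. Here $l\in\{0,\pm2\}$, $m\in\{0,2\}$, and each $b$ is quadratic in the envelopes at site $n$ and their conjugates. We set
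\[
\zeta_n=-1_2\,\re\sum\frac{b\,e^{\ii(l\theta_2n-m\omega t)}}{\omega_2^2(l\theta_2)-m^2\omega^2}\,,
\]
with $\zeta=0$ if side 2 is not open. The denominators are non-zero by (ii) and because $\omega\ne1/\sqrt2$. Finally let
\[
\rho=\epsilon-A\xi-A^2\zeta\,,\qquad W=(\|\rho\|^2+\|\dot\rho\|^2)/A^2\,.
\]
The envelopes occupy $O(1/A)$ sites, so $W(0)=O(A)$. Let $[0,\tau_A]$ be the largest such subinterval of $[0,\tau_*]$ on which
\begin{equation}
|Y_A-Y|+|Y_A'-Y'|+W\le1\,.\label{eq:boot}
\end{equation}
On this interval $\epsilon_n$ and $\dot\epsilon_n$ are $O(A)$ uniformly in $n$. Equation~(\ref{eq:mod}) then bounds $Y_A''$, and hence the first two derivatives of $\beta_k$, independently of $A$. In particular
\begin{equation}
\Psi_n=\alpha(\tau)\,\psi^j_n(Y_A)+O(A|n|)\,.\label{eq:near}
\end{equation}
It suffices to show that the left hand side of Eq.~(\ref{eq:boot}) tends to zero uniformly on $[0,\tau_A]$. This forces $\tau_A=\tau_*$ for small $A$.

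{\it Residual.} Apply the vacuum version of $\partial_t^2+L$ to the modulated plane waves in $\xi$. The dispersion relation cancels order $A^0$ and the choice of $v_k$ cancels order $A$. What remains is $O(A^2)$ on $O(1/A)$ sites.

All other contributions are exponentially localized. In them we expand the envelopes about $\tau$, and the leading term is $\alpha(L-\omega^2)\psi^j=0$. The term $\zeta$ is treated in the same way, to one order less. With errors measured in $\ell^2$ we obtain
\begin{align*}
\ddot\xi+L\xi&=A\,\re(e^{-\ii\omega t}G_1)+O(A^{3/2})\,,\\
\ddot\zeta+L\zeta+B(\xi,\xi)&=\re(G_0+e^{-2\ii\omega t}G_2)+O(A^{1/2})\,.
\end{align*}
The $G_m$ are smooth $\ell^2$-valued functions of $(\tau,Y_A,Y_A')$ that do not otherwise depend on $A$, and $\|G_2\|\le C|\alpha|^2$. Furthermore $\|R\|=O(A^{5/2})$ and $\|B(\epsilon,\epsilon)-A^2B(\xi,\xi)\|=O(A\|\rho\|+A^{5/2})$. After absorbing $Y_A'^2z'$ into $G_0$, Eq.~(\ref{eq:eps}) yields
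\begin{equation}
\ddot\rho+L\rho=-\ddot Xz-A^2\,\re\sum_{m=0}^2e^{-\ii m\omega t}G_m+O(A\|\rho\|+A^{5/2})\,.\label{eq:rho}
\end{equation}

{\it Energy estimate.} We have $\langle z,\psi^j\rangle=0$ because $Lz=0$. Together with Eq.~(\ref{eq:near}) and $\langle z,\epsilon\rangle=0$, this shows that $\langle z,\rho\rangle$ and $\langle z,\dot\rho\rangle$ are $O(A^2)$. Let $\mathcal E=\frac12\|\dot\rho\|^2+\frac12\langle\rho,L\rho\rangle$. The spectral gap of $L$ gives $A^2W\le C(\mathcal E+A^4)$, and Eq.~(\ref{eq:rho}) gives
\[
\dot{\mathcal E}=-A^2\,\re\sum_me^{-\ii m\omega t}\langle\dot\rho,G_m\rangle+O(A^3W+A^{7/2})\,.
\]
Since $\rho$, $\dot\rho$ and $\dot G_m$ are $O(A)$ and $t=O(1/A)$, integration by parts shows that
\[
\int_0^te^{-\ii m\omega t}\langle\dot\rho,G_m\rangle\,{\rm d}t=\ii m\omega\int_0^te^{-\ii m\omega t}\langle\rho,G_m\rangle\,{\rm d}t+O(A)\,.
\]
This disposes of $m=0$. For $m=1,2$ fix $\nu>0$ and put $\chi_m=(L-m^2\omega^2-\ii\nu)^{-1}G_m$. Then $G_m=(L-m^2\omega^2)\chi_m-\ii\nu\chi_m$ and $\dot\chi_m=O_\nu(A)$. Two further integrations by parts, which involve only $\dot\chi_m$, give
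\[
\int_0^te^{-\ii m\omega t}\langle\rho,(L-m^2\omega^2)\chi_m\rangle\,{\rm d}t=\int_0^te^{-\ii m\omega t}\langle\ddot\rho+L\rho,\chi_m\rangle\,{\rm d}t+O_\nu(A)=O_\nu(A)\,.
\]
The last step uses that the right hand side of Eq.~(\ref{eq:rho}) is $O(A^2)$. Gronwall's inequality now yields, with $C$ independent of $\nu$,
\begin{equation}
W(\tau)\le C\int_0^\tau\nu\,(\|\chi_1\|+\|\chi_2\|)\,{\rm d}\tau+C_\nu A^{1/2}\,.\label{eq:W}
\end{equation}

{\it Passage to the limit.} Extend $Y_A$ linearly beyond $\tau_A$. Every sequence $A\to0$ has a subsequence along which $\tau_A\to\tau_\infty$ and $Y_A\to Y_\infty$ in $C^1$, with $Y_\infty'$ Lipschitz. By the spectral theorem, $\nu\|\chi_m\|$ is at most $\|G_m\|$. As $\nu\to0$ it tends to the norm of the projection of $G_m$ on $\ker(L-m^2\omega^2)$. For $m=1$ this vanishes because $\omega$ is regular.

Let $\mathcal Z$ be the set of $X$, in the bounded range allowed by Eq.~(\ref{eq:boot}), at which $4\omega^2$ is an eigenvalue. This set is finite. Indeed, if $2\omega$ lies in a band it consists of cuts. Otherwise it consists of zeros of the analytic function $\Delta(\cdot,2\omega)$, which is non-zero at $X_0$ by (i). Letting first $A\to0$ and then $\nu\to0$ in Eq.~(\ref{eq:W}), we find, uniformly on $[0,\tau_A]$,
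\begin{equation}
W(\tau)\le C\Lambda(\tau)+o(1)\,,\qquad\Lambda(\tau)=\int_0^\tau|\alpha|^2\,1_{\mathcal Z}(Y_\infty)\,{\rm d}\tau\,.\label{eq:Lam}
\end{equation}

Next we integrate Eq.~(\ref{eq:mod}) in time. By Eq.~(\ref{eq:near}), its first term on the right is
\[
A^2\left[\tfrac12\omega v_j|\alpha|^2F_j(Y_A)+O(|\alpha|\sqrt W+W+A)\right]
\]
plus a slowly modulated oscillation of size $A^2$ and frequency $2\omega$. After integration by parts, this oscillation and the term $2\dot X\langle z',\dot\epsilon\rangle$ change $Y_A'$ only by $O(A)$. The remaining terms are $O(A^3)$. Hence, almost everywhere on $[0,\tau_\infty]$,
\begin{equation}
\left|MY_\infty''-\tfrac12\omega v_j|\alpha|^2F_j(Y_\infty)\right|\le C\left(|\alpha|\sqrt\Lambda+\Lambda\right).\label{eq:lim}
\end{equation}

It remains to show that $\Lambda=0$ on $[0,\tau_\infty]$. Suppose instead that $\tau_1<\tau_\infty$ is the last zero of $\Lambda$. Up to $\tau_1$ we have $Y_\infty=Y$. Since $\mathcal Z$ is finite, $Y_\infty$ must equal $X_1=Y(\tau_1)\in\mathcal Z$ on a set of positive measure in every right neighborhood of $\tau_1$. In particular $Y'(\tau_1)=0$.

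If $F_j(X_1)=0$, uniqueness for Eq.~(\ref{eq:Newton}) gives $Y\equiv X_1=X_0$, which contradicts (i). If $F_j(X_1)\ne0$, we use that $Y_\infty''=0$ almost everywhere on the level set $\{Y_\infty=X_1\}$. There Eq.~(\ref{eq:lim}) implies $|\alpha|^2\le C\Lambda$. So $\Lambda'\le C\Lambda$ just after $\tau_1$, and $\Lambda$ stays zero, which is again a contradiction.

Thus $Y_\infty=Y$, and $W\to0$ by Eq.~(\ref{eq:Lam}). The sequence was arbitrary, so Eq.~(\ref{eq:Newton}) is proved. After the train has passed, the outgoing part of $A\xi$ on side $k$ carries the energy $\frac h2\omega^2Av_k\int|\beta_k|^2\,{\rm d}\tau+o(A)$. All other contributions to the energy are $o(A)$, and Eq.~(\ref{eq:Et}) follows.

\end{document}
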